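\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pu}{\mathbb{P}^1}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PM}{\mathrm{PMCG}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{THM}{Theorem}
\renewcommand*{\theTHM}{\Alph{THM}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Finite braid group orbits and algebraic isomonodromy]{Finite braid group orbits and algebraic isomonodromic deformations: a short proof of Cousin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35; 34M56}
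\keywords{Logarithmic connections; Isomonodromy; Braid groups}

\begin{document}

\begin{abstract}
A theorem of Cousin states that a logarithmic connection on the Riemann sphere, with mild poles and with semisimple or rank two monodromy, has an algebraizable germ of universal isomonodromic deformation exactly when its monodromy has a finite braid group orbit. We give a short proof of the full statement. The monodromy is extended over a finite covering of the configuration space by passing to a congruence subgroup. The connection is then compactified by a gauge transformation in one variable, without any normal form for resonant poles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about logarithmic connections on $\Pu$ and the deformations that move their poles while keeping their monodromy. Malgrange \cite{Mal} attached to each such connection a \emph{universal isomonodromic deformation}, which is an analytic object. Following Cousin \cite{Cou17}, one calls its germ \emph{algebraizable} if it is induced by a flat meromorphic connection on a ruled projective manifold, and \emph{logarithmically algebraizable} if that connection can be taken logarithmic; see Definition~\ref{defalg}. A pole is \emph{mild} if all local meromorphic automorphisms of the connection at that pole are holomorphic.

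Our purpose is to give a simple proof of the main theorem of \cite{Cou17}, in the more precise form it takes in \S4.3 of that paper.

\begin{THM}[Cousin]\label{main}
Let $\nabla$ be a rank $m$ logarithmic connection over $\Pu$, with $n\geq 4$ poles $x_1,\ldots,x_n$ and monodromy
\[\rho:\pi_1(\Pu\setminus\{x_1,\ldots,x_n\},x_0)\rightarrow \GL_m(\C).\]
Assume that all the poles are mild, and that $\rho$ is semisimple or $m=2$. The three conditions below are equivalent.
\begin{enumerate}
\item\label{finite} The orbit of the conjugacy class $[\rho]$ under the pure mapping class group $\PM_n(\Pu)$ is finite.
\item\label{logalg} The universal isomonodromic deformation of $\nabla$ has a logarithmically algebraizable germ.
\item\label{alg} The universal isomonodromic deformation of $\nabla$ has an algebraizable germ.
\end{enumerate}
\end{THM}

The substance is in $(\ref{finite})\Rightarrow(\ref{logalg})$. One must extend $\rho$ to an algebraic family of punctured spheres, and then extend the resulting flat bundle to a compactification, with the prescribed behavior along the $n$ moving poles. We keep this plan, which is Cousin's, and replace the main argument in each step.

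\medskip

For the first step, \cite{Cou17} extends the projectivization of $\rho$ and lifts it after a generically finite base change, by the lifting theorem of \cite{Cou15}. Cousin and Heu \cite{CH} adapted the proof of \cite{Cou17} to curves of any genus. Landesman and Litt \cite{LanL} also go through a projective local system, and remove the cohomological obstruction to lifting by a dominant \'etale base change. A related criterion for families of varieties is given by Lam and Litt \cite{LamL}.

Here we only reduce a finitely generated group of matrices modulo a maximal ideal. This is the classical device behind Malcev's theorem and Selberg's lemma, see \cite{Nica}. It takes a few lines, it covers the nonabelian reducible representations of rank two along with the irreducible ones, and it yields a finite unramified covering of the whole configuration space.

For the second step, Deligne's canonical extension \cite{Del} is not enough, because a mild pole may be resonant. Such poles are handled in \cite{Cou17} through Poincar\'e--Dulac--Levelt normal forms and a study of their automorphisms, and \cite{CH} quotes the resulting Riemann--Hilbert theorem. Our main observation is that the definition of mildness can be applied directly. We first separate the $n$ moving poles on the compactification. Near any point, a gauge transformation $G(w_1)$ in one variable then turns Deligne's model into the desired one, and it replaces the other residues $R_j$ by $GR_jG^{-1}$. These matrices are endomorphisms of a mild connection, so they are holomorphic. The separation matters: as Remark~\ref{counter} shows, the Riemann--Hilbert theorem of \cite[\S3.3]{Cou17} does not hold in the generality in which it is stated.

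The notion of transversal type, the use of mildness for gluing, and the idea of the proof of $(\ref{alg})\Rightarrow(\ref{finite})$ come from \cite{Cou17}, but no result of that paper is assumed. Beyond textbook material, we use Riemann's existence theorem and resolution of singularities, as \cite{Cou17} also does. They are stated in section~\ref{secmain}.

\medskip

Section~\ref{sectop} deals with the extension of representations and section~\ref{secRH} with the extension of connections. Theorem~\ref{main} is deduced from them in section~\ref{seciso}.

\section{Finite orbits and extension of representations}\label{sectop}

\subsection{The braid group action}\label{secbraid}

Let $F\subset(\Pu)^n$ be the space of $n$-tuples of distinct points, with base point $x=(x_1,\ldots,x_n)$, and let
\[\T:=\{(y,z)\in F\times\Pu \mid z\neq y_1,\ldots,y_n\}.\]
The fiber bundle $\T\rightarrow F$ has a continuous section $y\mapsto(y,s(y))$: in the coordinate of $\Pu$ for which $(y_{n-2},y_{n-1},y_n)=(0,1,\infty)$, put $s(y)=2+\sum_{i\leq n-3}|y_i|$. The choice of $x_0$ is immaterial in Theorem~\ref{main}, so we take $x_0=s(x)$ and write
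\[\Lambda:=\pi_1(\Pu\setminus\{x_1,\ldots,x_n\},x_0),\qquad P:=\pi_1(F,x).\]
The pure braid group $P$ is finitely generated. The section splits the homotopy exact sequence, so that $\pi_1(\T)=\Lambda\rtimes P$. In the same way, for a connected manifold $B$ and a continuous map $f:(B,b)\rightarrow(F,x)$, we have
\begin{equation}\label{semidirect}
\pi_1(f^*\T)=\Lambda\rtimes\pi_1(B,b),
\end{equation}
where $\pi_1(B,b)$ acts through $f_*:\pi_1(B,b)\rightarrow P$.

For a representation $\rho$ of $\Lambda$ and $\beta\in P$, set $\rho^\beta(\alpha):=\rho(\beta\alpha\beta^{-1})$. It is classical \cite{Bir} that $P$ and $\PM_n(\Pu)$ have the same image in $\mathrm{Out}(\Lambda)$. They therefore have the same orbits on conjugacy classes of representations, and we work with $P$ from now on. Each element of $P$ sends a simple loop around $x_i$ to a conjugate of itself.

\subsection{A congruence argument}

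\begin{lemma}\label{congruence}
Let $\rho:\Lambda\rightarrow\GL_m(\C)$ be a representation whose image commutes only with scalar matrices. If $[\rho]$ has finite orbit, then $\rho$ extends to $\Lambda\rtimes H$ for some finite index subgroup $H<P$.
\end{lemma}

\begin{proof}
Consider the group
\[\Gamma:=\{(\beta,g)\in P\times\SL_m(\C)\mid \rho^\beta=g\rho g^{-1}\}.\]
The image of the projection $\Gamma\rightarrow P$ is the stabilizer of $[\rho]$, which has finite index. Its kernel consists of the pairs $(1,\zeta I)$ with $\zeta^m=1$. Hence $\Gamma$ is finitely generated, and all the matrices $g$ that occur lie in $\SL_m(R)$ for some finitely generated subring $R\subset\C$. We may assume $1/m\in R$.

Let $k$ be the quotient of $R$ by a maximal ideal. This field is finitely generated as a ring, so it is finite. The kernel $K$ of the reduction map $\Gamma\rightarrow\SL_m(k)$ thus has finite index in $\Gamma$. Since
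\[\prod_{\zeta^m=1,\ \zeta\neq1}(1-\zeta)=m\]
is a unit of $R$, no pair $(1,\zeta I)$ with $\zeta\neq 1$ belongs to $K$. Therefore $K$ is the graph of a morphism $\beta\mapsto g_\beta$ defined on a finite index subgroup $H<P$. The extension is $\alpha\beta\mapsto\rho(\alpha)g_\beta$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{topthm}
Let $\rho:\Lambda\rightarrow\GL_m(\C)$ be semisimple or of rank two. If $[\rho]$ has finite orbit, there is a connected finite covering $f:(B,b)\rightarrow(F,x)$ such that $\rho$ extends to $\pi_1(f^*\T)$.
\end{theorem}

\begin{proof}
By \eqref{semidirect}, we have to extend $\rho$ to $\Lambda\rtimes H$, with $H$ of finite index in $P$.

If $\rho$ is semisimple, the stabilizer of $[\rho]$ permutes the classes of its irreducible summands, so each of these classes has finite orbit. By Schur's lemma, Lemma~\ref{congruence} applies to each summand. We intersect the subgroups it provides and take the direct sum of the extensions.

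If $m=2$ and Lemma~\ref{congruence} does not apply, the image of $\rho$ commutes with a nonscalar matrix $M$. It then lies in $\C[M]$ and is abelian. As simple loops around the punctures generate $\Lambda$, we get $\rho^\beta=\rho$ for all $\beta\in P$, and $\alpha\beta\mapsto\rho(\alpha)$ is an extension to $\Lambda\rtimes P$.
\end{proof}

The converse holds for any representation, and for more general maps $f$.

\begin{proposition}\label{topconverse}
Let $f:(W,b)\rightarrow(F,x)$ be a dominant morphism from a smooth connected algebraic variety. If a representation $\rho$ of $\Lambda$ extends to $\pi_1(f^*\T)$, then $[\rho]$ has finite orbit.
\end{proposition}

\begin{proof}
Let $\hat\rho$ be the extension. By \eqref{semidirect}, $\rho^{f_*\beta}=\hat\rho(\beta)\rho\,\hat\rho(\beta)^{-1}$ for $\beta\in\pi_1(W,b)$, so the image of $f_*$ fixes $[\rho]$. This image has finite index, for the following standard reason. A closed point of the generic fiber of $f$ spreads out to a connected locally closed subvariety $W'\subset W$ that is finite \'etale over a dense Zariski open set $F'\subset F$. Then $\pi_1(W')$ has finite index in $\pi_1(F')$, which surjects onto $\pi_1(F)$. Base points do not affect the index, as $W$ is path connected.
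\end{proof}

\section{Logarithmic extension of flat bundles}\label{secRH}

In this section $X$ is a complex manifold and $D\subset X$ is a simple normal crossing divisor. A \emph{logarithmic connection on $(X,D)$} is a holomorphic vector bundle on $X$ with a flat connection that reads $d-\Omega$ in local frames, the entries of $\Omega$ being sections of $\Omega^1_X(\log D)$. Morphisms are always horizontal and cover the identity of the base.

\subsection{Mild models}

A \emph{model} is a germ of connection $d-A(w)\frac{dw}{w}$ over $(\C,0)$, with $A$ holomorphic. By a \emph{punctured isomorphism} between two models we mean an isomorphism over a small punctured disc. One exists if and only if the two monodromy matrices are conjugate.

The matrix $G$ of a punctured isomorphism satisfies an equation $wG'=A_2G-GA_1$ with $A_1,A_2$ holomorphic. Gronwall's inequality along rays bounds it by a power of $1/|w|$, so it is meromorphic at $0$. Thus a model is \emph{mild} if and only if all its punctured automorphisms are holomorphic at $0$.

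For $M\in\GL_m(\C)$, let $\ell(M)$ be the matrix $\frac{1}{2i\pi}\log M$ whose eigenvalues have real part in $[0,1)$. It is a polynomial in $M$, and $\ell$ commutes with conjugation. The \emph{Deligne model} with monodromy $M$ is $d-\ell(M)\frac{dw}{w}$.

\begin{lemma}\label{mild}
\begin{enumerate}
\item\label{milda} If two mild models are isomorphic, every punctured isomorphism between them is holomorphic at $0$.
\item\label{mildb} Deligne models are mild.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(\ref{milda})$, compose with a holomorphic isomorphism to get a punctured automorphism. For $(\ref{mildb})$, a fundamental solution is $w^{\ell(M)}$, so a punctured automorphism has the form $w^{\ell(M)}Cw^{-\ell(M)}$, with $C$ a constant matrix commuting with $M$. Then $C$ commutes with $\ell(M)$ and the automorphism equals $C$.
\end{proof}

\subsection{Restriction to transversals}

A \emph{transversal} is a holomorphic germ $\gamma:(\C,0)\rightarrow X$ such that $\gamma(0)$ is a smooth point of $D$ and $\gamma'(0)$ is not tangent to $D$.

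\begin{proposition}\label{type}
Let $\nabla$ be a logarithmic connection on $(X,D)$ and $S$ an irreducible component of $D$. The models $\gamma^*\nabla$, for transversals $\gamma$ centered on $S$, are all isomorphic.
\end{proposition}

Their isomorphism class is the \emph{transversal type} of $\nabla$ along $S$.

\begin{proof}
As $S\setminus\mathrm{Sing}(D)$ is connected, it suffices to compare two transversals $\gamma_0,\gamma_1$ in a polydisc where $D=\{w_1=0\}$ and
\[\Omega=A_1\frac{dw_1}{w_1}+\sum_{j\geq2}A_j\,dw_j,\]
with all $A_j$ holomorphic. For $t=0,1$, write $\gamma_t(w)=(we^{u_t(w)},v_t(w))$ with $u_t,v_t$ holomorphic. Define $\gamma_t$ for $t\in[0,1]$ by the same formula, interpolating $u_t$ and $v_t$ linearly. For small $w\neq0$, parallel transport along $t\mapsto\gamma_t(w)$ is given by the solution $T$ of
\[\partial_tT=\Big((u_1-u_0)\,A_1\circ\gamma_t+\sum_{j\geq2}(v_1-v_0)_j\,A_j\circ\gamma_t\Big)T,\qquad T_{|t=0}=I.\]
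By flatness, $T_{|t=1}$ is a punctured isomorphism from $\gamma_0^*\nabla$ to $\gamma_1^*\nabla$. The coefficients of this linear equation are holomorphic in the parameter $w$ at $w=0$, so $T_{|t=1}$ is holomorphic and invertible there.
\end{proof}

\begin{lemma}\label{unique}
Suppose that two logarithmic connections on $(X,D)$ have the same mild transversal type along each component of $D$. Then every isomorphism between them over $X\setminus D$ extends to an isomorphism over $X$.
\end{lemma}

\begin{proof}
Near a smooth point of $D$, take coordinates with $D=\{w_1=0\}$ and expand the matrix of the isomorphism as a Laurent series in $w_1$. By Lemma~\ref{mild}, it is holomorphic on every transversal, so the coefficients of negative index vanish. It then extends across $\mathrm{Sing}(D)$ by Hartogs' theorem. The same applies to its inverse.
\end{proof}

\subsection{Riemann--Hilbert with prescribed types}

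\begin{theorem}\label{RH}
Let $\nabla^0$ be a flat holomorphic connection over $X\setminus D$, and let $D_1,\ldots,D_n$ be pairwise disjoint irreducible components of $D$. For each $i$, let $\nabla_i$ be a mild model whose monodromy is conjugate to that of $\nabla^0$ around $D_i$. Then $\nabla^0$ extends to a logarithmic connection on $(X,D)$ with transversal type $\nabla_i$ along $D_i$.
\end{theorem}

\begin{proof}
To each remaining component of $D$, assign the Deligne model given by the monodromy of $\nabla^0$ around it. Every component now carries a mild type. It is enough to find an extension with these types near each point $p\in D$. Indeed, two local extensions are identified with $\nabla^0$ away from $D$, and Lemma~\ref{unique} extends the resulting isomorphism over their common domain. The cocycle relation holds away from $D$, hence everywhere.

Take a small polydisc centered at $p$ in which $D=\{w_1\cdots w_r=0\}$. The complement of $D$ in it has fundamental group $\Z^r$, so the monodromies $M_j$ around the branches $\{w_j=0\}$ commute. So do the matrices $R_j:=\ell(M_j)$. Therefore
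\begin{equation}\label{deligne}
d-\sum_{j=1}^rR_j\frac{dw_j}{w_j}
\end{equation}
is flat and is isomorphic to $\nabla^0$ away from $D$. If $p$ lies on none of $D_1,\ldots,D_n$, this is the required extension.

Otherwise $p$ lies on exactly one of them, say $D_i=\{w_1=0\}$. Write $\nabla_i=d-A(w)\frac{dw}{w}$, and choose a punctured isomorphism $G(w)$ from $d-R_1\frac{dw}{w}$ to $\nabla_i$. After shrinking the polydisc, the gauge transformation $G(w_1)$ is defined away from $D$ and turns \eqref{deligne} into
\begin{equation}\label{modified}
d-A(w_1)\frac{dw_1}{w_1}-\sum_{j=2}^rG(w_1)R_jG(w_1)^{-1}\frac{dw_j}{w_j}.
\end{equation}
Fix $j\geq2$ and a scalar $c$ such that $R_j-cI$ is invertible. This matrix commutes with $R_1$, so it is an automorphism of $d-R_1\frac{dw}{w}$. Hence $GR_jG^{-1}-cI$ is a punctured automorphism of $\nabla_i$, and it is holomorphic by mildness.

It follows that \eqref{modified} is logarithmic. On a transversal parallel to the $w_1$-axis it induces $\nabla_i$. On a transversal parallel to the $w_j$-axis, $2\leq j\leq r$, it induces a constant conjugate of $d-R_j\frac{dw}{w}$. These are the assigned types.
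\end{proof}

\begin{remark}\label{counter}
The following example, which is not used later, shows that one cannot omit the disjointness assumption, as is done in \cite[\S3.3]{Cou17}.

Take $X=\C^3$ and $D=\{w_1w_2w_3=0\}$. In terms of elementary $3\times3$ matrices, let $N_1=E_{13}$, $N_2=E_{23}$, $N_3=N_1+N_2$. All products $N_jN_k$ vanish, so $d-\sum N_j\frac{dw_j}{w_j}$ is flat and preserves the sheaf
\[\mathcal E:=\{s\in\mathcal O_X^{\oplus3}\mid s_{|w_j=0}\text{ has values in }\mathrm{Im}(N_j),\ j=1,2,3\}.\]
Away from $\mathrm{Sing}(D)$, this sheaf is a vector bundle with a logarithmic connection. Its transversal types are mild, because the punctured automorphisms of $d-N_j\frac{dw}{w}$ are constant, commute with $N_j$, and so preserve $\mathrm{Im}(N_j)$.

By Lemma~\ref{unique} and Hartogs' theorem, a logarithmic connection on $(X,D)$ with the same monodromy and types would have $\mathcal E$ as its sheaf of sections. But $(s_1,s_2,s_3)\in\mathcal E$ means
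\[s_2\in(w_1),\quad s_1\in(w_2),\quad s_1-s_2\in(w_3),\quad s_3\in(w_1w_2w_3).\]
So the stalk $\mathcal E_0$ has the module of relations between $w_1,w_2,w_3$ as a direct summand. That module is not free, since the residue field of $\mathcal O_{X,0}$ has projective dimension $3$. Thus $\mathcal E$ is not locally free.
\end{remark}

\section{Algebraization of isomonodromic deformations}\label{seciso}

\subsection{Definitions}

Let $r=(r_1,\ldots,r_n):(\tilde F,t_0)\rightarrow(F,x)$ be the universal covering, and let $\nabla$ be a logarithmic connection over $\Pu$ with poles $x_1,\ldots,x_n$. By \cite{Mal}, there is a flat logarithmic connection $\hat\nabla$ over $\tilde F\times\Pu$, unique up to isomorphism, that has polar locus $\bigcup_i\{z=r_i(t)\}$ and restricts to $\nabla$ on $\{t_0\}\times\Pu$. This is the \emph{universal isomonodromic deformation} of $\nabla$. By Proposition~\ref{type}, its transversal type along $\{z=r_i(t)\}$ is the germ $\nabla_i$ of $\nabla$ at $x_i$.

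\begin{definition}[{\cite[\S4.3]{Cou17}}]\label{defalg}
The germ of $\hat\nabla$ is \emph{algebraizable} if one can find
\begin{itemize}
\item projective manifolds $X,Y$ and a birational morphism $\pi:X\rightarrow Y\times\Pu$;
\item a vector bundle on $X$ with a flat meromorphic connection $\tilde\nabla$;
\item a neighborhood $\Delta$ of $t_0$ in $\tilde F$ and a holomorphic open embedding $\psi:\Delta\rightarrow Y$, such that $\pi^{-1}$ is defined at every point of $\psi(\Delta)\times\Pu$;
\item a holomorphic embedding $\Psi:\Delta\times\Pu\rightarrow X$ lying over $\psi$, such that $\Psi^*\tilde\nabla\simeq\hat\nabla_{|\Delta\times\Pu}$ as vector bundles with connections.
\end{itemize}
It is \emph{logarithmically algebraizable} if this can be done with $\tilde\nabla$ logarithmic.
\end{definition}

\subsection{Proof of the main result}\label{secmain}

We use the following two general theorems.
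\begin{itemize}
\item \emph{Riemann's existence theorem} \cite[Exp.~XII, Th.~5.1]{SGA}. A finite covering of a smooth quasiprojective complex variety is a finite \'etale morphism of quasiprojective varieties.
\item \emph{Resolution of singularities} \cite{Hir}. A smooth quasiprojective variety is the complement of a hypersurface in a projective manifold. A hypersurface in a projective manifold has a simple normal crossing preimage under some birational morphism of projective manifolds that is an isomorphism away from the singular locus of the hypersurface.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(\ref{logalg})\Rightarrow(\ref{alg})$ is immediate.

\medskip
\noindent$(\ref{finite})\Rightarrow(\ref{logalg})$.
Theorem~\ref{topthm} gives a finite covering $f:(B,b)\rightarrow(F,x)$ and a flat connection $\nabla^0$ over $f^*\T$ whose monodromy on the fiber over $b$ is $\rho$. Write $B$ as the complement of a hypersurface in a projective manifold $Y$. The complement of $f^*\T$ in $Y\times\Pu$ is a hypersurface. It is smooth over $B$, where it consists of the $n$ disjoint graphs $\{z=f_i\}$. Resolving it, we get a birational morphism $\pi:X\rightarrow Y\times\Pu$, which is an isomorphism over $B\times\Pu$, and a simple normal crossing divisor $D$ with $X\setminus D=f^*\T$.

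Let $D_i\subset X$ be the closure of the $i$-th graph. Blowing up $D_i\cap D_j$ separates $D_i$ from $D_j$, keeps the total transform of $D$ simple normal crossing, and changes nothing over $B$. Doing this for each pair in turn, we make $D_1,\ldots,D_n$ pairwise disjoint.

The monodromy of $\nabla^0$ around $D_i$ can be computed in the fiber over $b$, so it is conjugate to that of $\nabla_i$. By Theorem~\ref{RH}, $\nabla^0$ extends to a logarithmic connection $\tilde\nabla$ on $(X,D)$ with type $\nabla_i$ along $D_i$.

Let $\psi$ be the restriction of the covering $(\tilde F,t_0)\rightarrow(B,b)$ to a small ball $\Delta$ around $t_0$, and let $\Psi:=\pi^{-1}\circ(\psi\times\mathrm{id})$. The complement of $\bigcup_i\{z=r_i(t)\}$ in $\Delta\times\Pu$ has fundamental group $\Lambda$. On it, $\Psi^*\tilde\nabla$ and $\hat\nabla$ both have monodromy $\rho$, so they are isomorphic. They also have the same mild transversal types $\nabla_i$. By Lemma~\ref{unique}, they are isomorphic over $\Delta\times\Pu$.

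\medskip
\noindent$(\ref{alg})\Rightarrow(\ref{finite})$.
Take data as in Definition~\ref{defalg}. Let $Z\subsetneq Y\times\Pu$ be the union of the indeterminacy locus of $\pi^{-1}$ and the image of the polar locus of $\tilde\nabla$. It is Zariski closed by Chow's theorem, and $\tilde\nabla$ induces a flat holomorphic connection on its complement. Since $\pi\circ\Psi$ is injective, it has the form $(t,z)\mapsto(\psi(t),a_t(z))$, with $a_t\in\PGL_2(\C)$ depending holomorphically on $t$. The fiber of $Z$ over $\psi(t)$ is thus $a_t(\{r_1(t),\ldots,r_n(t)\})$.

By generic smoothness, $Z$ is finite \'etale over a dense Zariski open set $U\subset Y$. Its degree is $n$, because $U$ meets $\psi(\Delta)$. Put
\[W:=\{(u,a,y)\in U\times\PGL_2(\C)\times F\mid a(\{y_1,\ldots,y_n\})=Z_u\}.\]
This variety is smooth, being an \'etale covering of degree $n!$ of $U\times\PGL_2(\C)$. Let $f:W\rightarrow F$ be the last projection. Choose a ball $\Delta'\subset\psi^{-1}(U)$, and replace $W$ by its connected component containing the points $(\psi(t),a_t,r(t))$, $t\in\Delta'$. Then $f$ is dominant, since its image contains the open set $r(\Delta')$.

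Pull $\tilde\nabla$ back by the map
\[f^*\T\longrightarrow(Y\times\Pu)\setminus Z,\qquad (u,a,y,z)\longmapsto(u,a(z)).\]
Fix $t\in\Delta'$. On the fiber over $(\psi(t),a_t,r(t))$, the resulting flat connection has the monodromy $\rho_t$ of $\hat\nabla_{|\{t\}\times\Pu}$. By Proposition~\ref{topconverse}, applied at the base point $r(t)$, the class $[\rho_t]$ has finite orbit under $\pi_1(F,r(t))$. A path from $t_0$ to $t$ in $\tilde F$ identifies the braid group actions at $x$ and at $r(t)$, and it takes $[\rho]$ to $[\rho_t]$ because $\hat\nabla$ is flat. Hence $[\rho]$ has finite orbit.
\end{proof}

\end{document}
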